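\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{conjecture}[theorem]{\sc Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbf p}
\newcommand{\PP}{\mathfrak P}

\begin{document}

\title[Centralizers of finite rank]
{Centralizers of finite rank in profinite groups: a counterexample and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Shumyatsky and Zalesskii that a profinite group whose nontrivial elements have centralizers of finite rank is either pro-$p$ or of finite rank. The conjecture becomes true if the ranks of the centralizers of nontrivial $q$-elements are bounded for a single prime $q$ dividing the order of the group. If all nontrivial elements have centralizers of rank at most $r$, where $r\geq4$, and the group is not pro-$p$, we show that its rank is at most $\ell^2-1$, where $\ell$ is the largest prime not exceeding $r+1$. This bound is attained for every $r\geq4$.
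\end{abstract}

\maketitle

\section{Introduction}

The influence of centralizers on the structure of a profinite group has been examined when they are abelian, pronilpotent, virtually procyclic or metabelian \cite{szz,acn,shuza,shuthi}. For centralizers of finite rank, Shumyatsky and Zalesskii proposed the following \cite[Conjecture 1.4]{shuza}.

\begin{conjecture}\label{conj}
A profinite group all of whose nontrivial elements have centralizers of finite rank is either a pro-$p$ group or a group of finite rank.
\end{conjecture}

Here and below, subgroups are closed and generation is topological. We write $d(H)$ for the least number of generators of $H$. The rank $\rk G$ is the supremum of $d(H)$ over all subgroups, or equivalently all open subgroups, $H$ of $G$. The set of primes dividing the order of $G$ is $\pi(G)$. For a positive integer $r$, we say that $G$ satisfies $(C_r)$ if $\rk C_G(x)\leq r$ whenever $1\neq x\in G$.

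Conjecture \ref{conj} is known to hold when the centralizers are virtually procyclic or pronilpotent \cite{shuza,acn}. The closest earlier work is that of Shumyatsky \cite{shu}, who proved it for groups satisfying $(C_r)$. We show that in general the conjecture is false, even for groups involving only two primes.

\begin{theorem}\label{counter}
Let $\pi$ be any set of at least two primes. There is a $2$-generator torsion-free prosoluble group $G$ of infinite rank, with $\pi(G)=\pi$, in which the centralizer of every nontrivial element is virtually abelian of finite rank.
\end{theorem}

Shumyatsky's theorem gives no bound for the rank in terms of $r$, and in \cite{shu} he expressed doubt that one exists. Our second result provides such a bound, which is the best possible for every $r\geq4$.

\begin{theorem}\label{bound}
Let $r\geq4$, and let $\ell$ be the largest prime not exceeding $r+1$. A profinite group satisfying $(C_r)$ is either a pro-$p$ group of infinite rank or has rank at most $\ell^2-1$. For every $r\geq4$ the value $\ell^2-1$ is attained by a group that satisfies $(C_r)$ and is not pro-$p$ for any $p$.
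\end{theorem}

In particular the bound is at most $r^2+2r$. The restriction $r\geq4$ cannot be dropped: for $r=3$ the formula gives $8$, whereas Lemma \ref{examples} gives a group of finite rank at least $9$. For $r\leq3$ the theorem yields the bound $24$, and we do not determine the exact values in these three cases.

The next result shows that much less uniformity than $(C_r)$ is needed to rescue the conjecture.

\begin{theorem}\label{oneprime}
Let $G$ be a profinite group whose nontrivial elements have centralizers of finite rank. Suppose that, for some $q\in\pi(G)$, the ranks of the centralizers of the nontrivial $q$-elements are bounded. Then $G$ is a pro-$q$ group or has finite rank.
\end{theorem}

Finally, we replace $r+1$ by $r$ in \cite[Theorem 1.3]{shu}. The group $\widehat{\Z}^r$ shows that no further reduction is possible.

\begin{theorem}\label{virtual}
A profinite group that satisfies $(C_r)$ and is not virtually pro-$p$ for any $p$ has an open subgroup of rank at most $r$.
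\end{theorem}

Section 2 lists the known results that we use. One of them, Theorem \ref{lucchini}, depends on the classification of finite simple groups. Theorem \ref{counter} is proved in Section 3 by an elementary construction independent of the rest of the paper. Theorem \ref{bound} is proved in Section 4, and the last two theorems in Section 5. For general facts on profinite groups we refer to \cite{rz}.

\section{Preliminaries}

All actions are continuous. The first lemma is the basic device of \cite{shuza,shu}. It holds because fixed points of coprime actions lift from quotients \cite[Proposition 2.3.16]{rz}.

\begin{lemma}\label{coprime}
Let a profinite group $A$ act on a profinite group $M$ of coprime order. For each $A$-invariant open normal subgroup $N$ of $M$ there is an open subgroup $B$ of $A$ with $M=NC_M(B)$. Hence, if $\rk C_M(B)\leq m$ for all open $B\leq A$, then $\rk M\leq m$.
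\end{lemma}

Let $p$ be an odd prime. A \emph{scalar pair at $p$} in $G$ is a pair $(N,a)$, where $N$ is a nontrivial finitely generated pro-$p$ subgroup and $a\in N_G(N)$ is a $q$-element, for some prime $q\mid p-1$, that acts on $N/\Phi(N)$ as a scalar different from $1$.

\begin{theorem}\label{lucchini}
Suppose that all Sylow subgroups of a profinite group $G$ have rank at most $m$, where $m\geq1$. If $\rk G>m$, then $\rk G=m+1$ and $G$ contains a scalar pair $(N,a)$ with $d(N)=m$ and $d(N\langle a\rangle)=m+1$.
\end{theorem}

The bound $m+1$ is due to Guralnick \cite{gu} and Lucchini \cite{lu89}. In the case of equality, Lucchini \cite[Theorem 3 and Corollary 4]{lu97} showed that $G$ has a section $C_p^m\rtimes C_q$ in which $C_q$ acts faithfully by scalars; see \cite[proof of Theorem 2.1]{ck} for the profinite formulation. This section needs $m+1$ generators. To obtain the pair, let $N$ be a Sylow $p$-subgroup of the preimage of $C_p^m$ and apply the Frattini argument.

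\begin{lemma}\label{tate}
Suppose that a Sylow $p$-subgroup $P$ of a profinite group $G$ has finite rank. Then $G$ has an open normal subgroup $H$ such that $H/O_{p'}(H)$ is pro-$p$. Consequently $G/O_{p'}(G)$ is virtually pro-$p$ and has finite rank. If $p=2$, then $H$ is prosoluble.
\end{lemma}
\begin{proof}
As $\Phi(P)$ is open in $P$, we can choose $H$ with $H\cap P\leq\Phi(P)$. By Tate's theorem \cite[Satz IV.4.7]{hu}, applied in finite quotients, $H$ has a normal $p$-complement. The last assertion follows from the Odd Order Theorem \cite{ft}.
\end{proof}

\begin{lemma}\label{fitting}
Let $M\neq1$ be a prosoluble group which has finite rank, or admits a coprime automorphism $a$ of prime order with $C_M(a)$ of finite rank. Then $O_p(M)\neq1$ for some prime $p$.
\end{lemma}
\begin{proof}
The Fitting height of a finite soluble group is bounded in terms of its rank \cite[Lemma 4.1]{shu}. By Thompson's theorem \cite{th64}, it is also bounded in terms of the Fitting height of the fixed-point subgroup of a coprime automorphism of prime order. So in both cases $M$ has a finite normal series with pronilpotent factors.
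\end{proof}

We need Khukhro's theorem \cite{kh} in the following profinite form (see \cite[Section 2]{shu}).

\begin{theorem}\label{khukhro}
If a pro-$p$ group $P$ has a coprime automorphism of prime order whose centralizer has finite rank, then $P$ has a nilpotent normal subgroup with quotient of finite rank.
\end{theorem}

We next recall some Lie theory \cite{ddms}. A virtually pro-$p$ group $G$ of finite rank is $p$-adic analytic. It has an open normal uniform subgroup $U$, and $\log U$ is a lattice in the $\Q_p$-Lie algebra $L$ of $G$. We have $\dim G=\dim L=d(U)\leq\rk G$. For $g\in G$, the Lie algebra of $C_G(g)$ is the fixed space $C_L(g)$ of $\Ad g$. Every nonzero $x\in L$ is proportional to $\log u$ for some $u\in U$, and $\Ad u=\exp(\ad\log u)$ fixes $C_L(x)$. Therefore $(C_r)$ implies
\begin{equation}\label{cent}
\dim C_L(g)\leq r,\quad \dim C_L(x)\leq r\qquad(1\neq g\in G,\ 0\neq x\in L).
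\end{equation}
We write $|\cdot|$ for the absolute value on $\overline{\Q}_p$ with $|p|=p^{-1}$.

Finally, let $K$ be an extension of $\Q_p$ of degree $e$ with residue field of order $\kappa$, and let $D$ be a central division algebra of degree $n$ over $K$. Such an algebra exists for every $n$, and the following facts can be found in \cite[Section 1.4]{pr}. The class of $D$ in the Brauer group has order $n$, and $D$ contains an unramified extension of $K$ of degree $n$. If $\PP$ is the maximal ideal of the valuation ring $\mathcal O$ of $D$, then $p\mathcal O=\PP^c$ with $c\leq en$. The image $S$ of $1+\PP$ in the profinite group $D^*/K^*$ is a normal pro-$p$ subgroup, and
\begin{equation}\label{index}
|D^*/K^*:S|=n(1+\kappa+\dots+\kappa^{n-1}).
\end{equation}
The Lie algebra of $D^*/K^*$ is the algebra $\mathfrak{sl}_1(D)$ of elements of reduced trace zero. Its dimension over $\Q_p$ is $e(n^2-1)$.

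\section{Proof of Theorem \ref{counter}}

The group will be an inverse limit of iterated semidirect products of $p$-adic lattices $V_0,V_1,\dots$. We arrange that each nontrivial element acts without nonzero fixed points on all but finitely many of them. The actions are induced from characters that detect the first nonzero coordinate of a vector.

\begin{lemma}\label{character}
Let $B=\Z_{q_1}\times\dots\times\Z_{q_s}$, where the primes $q_k$ need not be distinct, and let $h\geq1$. Choose $\zeta_k\in\mathbb C^*$ of order $q_k^{h(s-k+1)}$ and put $\chi(y)=\zeta_1^{y_1}\cdots\zeta_s^{y_s}$. If the first nonzero coordinate $y_k$ of $y\in B$ has $q_k$-adic valuation less than $h$, then $\chi(y)\neq1$.
\end{lemma}
\begin{proof}
The order of $\zeta_k^{y_k}$ is divisible by $q_k^{h(s-k)+1}$, and the order of $\prod_{l>k}\zeta_l^{y_l}$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
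Fix $q\in\pi$ and put $p_0=q$. Let $p_1,p_2,\dots$ be an infinite sequence, with repetitions allowed, whose set of terms is $\pi\setminus\{q\}$. Starting with $G_0=V_0=\langle a\rangle\cong\Z_q$, we construct groups
$$G_j=V_j\rtimes G_{j-1}\qquad(j\geq1),$$
where $V_j$ is a nonzero free $\Z_{p_j}$-module of finite rank on which $G_{j-1}$ acts through a finite quotient. Each $V_j$ is written additively, and an ordered basis of it is fixed as soon as it has been constructed. For $0\neq v\in V_j$, let $\nu(v)$ be the $p_j$-adic valuation of the first nonzero coordinate of $v$.

\emph{The construction.} Suppose that $G_{j-1}$ has been defined. Choose a positive integer $m$ such that $mV_i$ centralizes $V_k$ whenever $i<k<j$. Each $mV_i$ is normal in $G_i$ and is centralized by the later $V_k$, so it is normal in $G_{j-1}$. Hence
$$B=mV_0\times mV_1\times\dots\times mV_{j-1}$$
is an open abelian normal subgroup of $G_{j-1}$. Let $t$ be its index. Multiply the bases of $V_0,\dots,V_{j-1}$ by $m$ and list them in this order. This gives coordinates on $B$. Let $\chi$ be the character of Lemma \ref{character} with $h=j+t$.

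The group $B$ acts through $\chi$ on the ring $R=\Z[\chi(B)]\subset\mathbb C$ by multiplication. Define
$$V_j=\Z_{p_j}\otimes_{\Z}\operatorname{Ind}_B^{G_{j-1}}R.$$
This is a free $\Z_{p_j}$-module of finite rank on which the normal core of $\ker\chi$, an open subgroup of $G_{j-1}$, acts trivially. As a $G_{j-1}$-module it is generated by one element $v_j$, the image of $1\in R$. The induced module is a direct sum of $t$ copies of $R$, on each of which an element $y\in B$ acts as multiplication by $\chi(y^g)$ for some $g\in G_{j-1}$. If none of these numbers is $1$, then $y-1$ has nonzero determinant. Thus, for $y\in B$,
\begin{equation}\label{fpf}
\chi(y^g)\neq1\text{ for all }g\in G_{j-1}\quad\Longrightarrow\quad C_{V_j}(y)=0.
\end{equation}

Put $G=\varprojlim G_j$, and write $x_j$ for the image of $x\in G$ in $G_j$. Every $G_j$ is soluble, torsion-free and virtually abelian of finite rank. So $G$ is prosoluble and torsion-free, and $\pi(G)=\pi$. At stage $j$ the ring $R$ contains a root of unity of order $q^{j+1}$, whence $\rk V_j\geq2^j$. Therefore $G$ has infinite rank.

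\emph{The centralizers.} Let $1\neq x\in G$, and let $i$ be least with $x_i\neq1$. Then $v=x_i$ lies in $V_i$ and has finitely many conjugates in $G_i$. Choose $J\geq i$ such that $\nu(v')\leq J$ for all these conjugates $v'$. We claim that
\begin{equation}\label{eventually}
C_{V_j}(x_{j-1})=0\qquad\text{for all }j>J.
\end{equation}
Let $B,m,t,\chi$ be the data of stage $j$, and put $y=x_{j-1}^t\in B$. For $g\in G_{j-1}$, the image of $y^g$ in $G_i$ is $tv'$ for some conjugate $v'$ of $v$. The map $G_{j-1}\to G_i$ restricts on $B$ to the projection onto $mV_0\times\dots\times mV_i$. Hence the components of $y^g$ in $mV_0,\dots,mV_{i-1}$ vanish, and its component in $mV_i$ is $tv'$. The first nonzero coordinate of $y^g$ is thus $t/m$ times that of $v'$, and its valuation is at most $J+\log_2t<j+t$. By Lemma \ref{character}, $\chi(y^g)\neq1$. Now \eqref{fpf} gives \eqref{eventually}.

Suppose that $1\neq z\in C_G(x)$ and $z_J=1$. If $j$ is least with $z_j\neq1$, then $j>J$ and $z_j$ is a nonzero element of $C_{V_j}(x_j)=C_{V_j}(x_{j-1})$, contrary to \eqref{eventually}. So $C_G(x)$ embeds in $G_J$, and it is virtually abelian of finite rank.

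\emph{Two generators.} Put $b_0=1$ and $b_j=b_{j-1}v_j\in G_j$. We show by induction that the subgroup $H=\langle a,b_j\rangle$ equals $G_j$. This is clear for $j=0$. For $j\geq1$ the inductive hypothesis gives $HV_j=G_j$, so $H\cap V_j$ is a submodule of $V_j$.

In the notation of stage $j$, the element $u=a^m\in B$ is central in $G_{j-1}$, and $\chi(u)$ is a nontrivial root of unity of $q$-power order. The determinant of $u-1$ on $V_j$ is therefore a power of $q$ up to sign, and so is a unit in $\Z_{p_j}$. Hence $u-1$ is a module automorphism of $V_j$. It follows that $[b_j,u]=v_j(u-1)$, which lies in $H\cap V_j$, generates the module $V_j$. Thus $H=G_j$. The sequence $(b_j)$ defines an element $b\in G$, and $G=\langle a,b\rangle$.
\end{proof}

For $\pi=\{p,q\}$ the group just constructed has the form $P\rtimes\Z_q$ with $P$ pro-$p$. For infinite $\pi$ the primes $p_j$ can be taken distinct, and then every Sylow subgroup of $G$ is abelian of finite rank.

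\section{Proof of Theorem \ref{bound}}

We first compare the rank of a Sylow subgroup with its dimension. Put $\pp=p$ if $p$ is odd and $\pp=4$ if $p=2$. For a finite $p$-group $X$ let $w(X)=X^{\pp}X'$. The following argument goes back to Thompson \cite{th69} and Laffey \cite{la}, and was extended by Gonz\'alez-S\'anchez and Klopsch \cite{gsk}. We include it for completeness.

\begin{lemma}\label{wmax}
Let $X$ be a finite $p$-group with $|Y:w(Y)|<|X:w(X)|$ for all proper subgroups $Y$. Then the exponent of $X$ divides $\pp^2$.
\end{lemma}
\begin{proof}
Suppose that $W=w(X)$ is not central. The hypothesis passes to quotients by normal subgroups contained in $W$, so we may assume that $|[W,X]|=p$. Put $C=C_X(W)$ and $W_0=W\cap Z(X)$. The bimultiplicative commutator map $W\times X\to[W,X]$ gives $|X:C|=|W:W_0|>1$. Since $[C,X,C]=1$, the three subgroups lemma shows that $C'$ is central. For $x\in C$ and $g\in X$ we have
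$$1=[x,g^{\pp}]=[x,g]^{\pp}[x,g,g]^{\binom{\pp}{2}}=[x,g]^{\pp}=[x^{\pp},g].$$
So $w(C)\leq W_0$ and $|C:w(C)|\geq|C:W_0|=|X:W|$, a contradiction.

Thus $w(X)$ is central, and it follows that $X'$ has exponent dividing $\pp$. If $Y/X'=\{z\in X/X':z^{\pp}=1\}$, then $|Y:w(Y)|\geq|Y:X'|=|X:w(X)|$. Hence $Y=X$, and the lemma follows.
\end{proof}

Klopsch \cite{kl} proved that rank and dimension agree for a pro-$p$ group of finite rank without nontrivial finite normal subgroups, provided $p$ is odd. We need the following variant, which also covers $p=2$.

\begin{lemma}\label{rankdim}
Let $P$ be a pro-$p$ group of finite rank and dimension $\delta$ that satisfies $(C_r)$. Then $\rk P\leq\max\{\delta,2r\}$ if $p$ is odd, and $\rk P\leq2\max\{\delta,2r\}$ if $p=2$.
\end{lemma}
\begin{proof}
For a finite $p$-group $X$ put $\alpha(X)=\log_{\pp}|X:w(X)|$. Then $\alpha(X)=d(X)$ for odd $p$, and $\alpha(X)\leq d(X)\leq2\alpha(X)$ for $p=2$. Let $m$ be the maximum of $\alpha$ on the subgroups of finite quotients of $P$. It suffices to show that $m\leq\max\{\delta,2r\}$.

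Take an open normal uniform subgroup $U$ of $P$, and put $\Lambda=\log U$ and $U_i=U^{p^i}$. Replacing $U$ by a suitable $U_i$, we may assume that, for all $i\geq0$, the logarithm induces an isomorphism of $P$-modules $U_i/U_{i+4}\cong p^i\Lambda/p^{i+4}\Lambda$ and that $U$ acts trivially on them.

For each large $k$ choose $X_k\leq P/U_k$ minimal subject to $\alpha(X_k)=m$. There is an infinite set of $k$ for which $X_k$ has the same image $F$ in $P/U$, and we consider only these $k$. By Lemma \ref{wmax}, the exponent of $V_k=X_k\cap(U/U_k)$ divides $p^4$, so $V_k\leq U_{k-4}/U_k$. Hence the image of $X_k$ in $P/U_{k-4}$ maps isomorphically onto $F$. Thus, for every $i$, the finite set of homomorphisms $F\to P/U_i$ lifting the inclusion $F\leq P/U$ is nonempty. By compactness $F$ lifts to a finite subgroup of $P$, which we also call $F$.

We have $V_k\cong\Lambda'/p^k\Lambda$ for an $F$-invariant lattice $\Lambda'$ of rank $\delta$. Therefore
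$$|X_k:w(X_k)|\leq|F:w(F)|\cdot|\Lambda':\pp\Lambda'+[\Lambda',F]|.$$
Choose a series of $F$-submodules of $\Lambda'$ whose factors $M$ are torsion-free and irreducible over $\Q_p$. The last index above is at most the product of the indices $|M:\pp M+[M,F]|$. A trivial factor contributes $\pp$. On a nontrivial factor $M$ of rank $t$, a central element $z$ of order $p$ in the image of $F$ has no nonzero fixed points. Then $M$ is a free module over $\Z_p[\zeta_p]$, where $\zeta_p$ is a primitive $p$th root of unity, and it contributes at most $|M:[M,z]|=p^{t/(p-1)}\leq\pp^{t/2}$. With $\delta_0=\dim C_U(F)$ we obtain
$$m\leq d(F)+\delta_0+(\delta-\delta_0)/2.$$

If $F=1$, this says that $m\leq\delta$. Otherwise let $U^*$ be an open uniform subgroup of $C_U(F)$. The group $F\times U^*$ has nontrivial centre, so $d(F)+\delta_0=d(F\times U^*)\leq r$. Then $m\leq r+\delta/2\leq\max\{\delta,2r\}$.
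\end{proof}

\begin{lemma}\label{lie}
Let $L$ be a Lie algebra of finite dimension $\delta>2r$ over $\Q_p$ in which all nonzero elements have centralizers of dimension at most $r$. Then $L$ is simple. If $K$ is its centroid and $e=[K:\Q_p]$, then one of the following holds.
\begin{enumerate}
\item[(i)] There is a nonzero $x\in L$ with $(\ad x)^3=0$, and $\delta\leq3r$.
\item[(ii)] $L\cong\mathfrak{sl}_1(D)$ for a central division $K$-algebra $D$ of degree $n\geq2$, and $e(n^2/s-1)\leq r$ for every prime $s\mid n$. If $n$ is even, then $\delta\leq3r$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\neq0$ and $(\ad x)^k=0$, then $\delta\leq k\dim C_L(x)\leq kr$. Elements of an abelian ideal satisfy $(\ad x)^2=0$, so $L$ is semisimple. If $L$ were the direct sum of two nonzero ideals, both would have dimension at most $r$. So $L$ is simple, and it is the Lie algebra of an absolutely simple algebraic group over $K$.

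If this group is $K$-isotropic, a nontrivial cocharacter gives a grading $L=\bigoplus_{i\in\Z}L_i$ with $L\neq L_0$. A nonzero $x\in L_i$ with $|i|$ maximal then satisfies $(\ad x)^3=0$, and (i) holds.

Otherwise $L\cong\mathfrak{sl}_1(D)$, by Kneser's classification of anisotropic groups over $p$-adic fields \cite[Theorem 6.5]{pr}. For a prime $s\mid n$, the algebra $D$ contains a field $K(x)$ of degree $s$ over $K$, and we may take $x$ of trace zero. Then $\dim_KC_D(x)=n^2/s$, so $\dim_{\Q_p}C_L(x)=e(n^2/s-1)$. For even $n$ we have $n^2-1\leq3(n^2/2-1)$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{embed}
Let $G$ have finite rank and satisfy $(C_r)$. Let $P$ be a Sylow $p$-subgroup with Lie algebra $L$. If $\dim L>r$, then $P$ is open in $G$ and $\Ad\colon G\to\Aut(L)$ is injective.
\end{lemma}
\begin{proof}
If $O_{p'}(G)\neq1$, then by Lemma \ref{coprime} some open subgroup of $P$ centralizes a nontrivial element of $O_{p'}(G)$. This forces $\dim L\leq r$. Hence $O_{p'}(G)=1$, and $P$ is open by Lemma \ref{tate}. Injectivity follows from \eqref{cent}.
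\end{proof}

To remove the factor $2$ in Lemma \ref{rankdim} where it matters, we estimate the measure of the set of squares.

\begin{lemma}\label{squares}
Let $H$ be an infinite pro-$2$ group of finite rank in which every nontrivial element has at most $k$ square roots. Let $\mu$ be its normalized Haar measure and $\Sigma=\{x^2:x\in H\}$. Then
$$2^{-d(H)}=\mu(\Phi(H))\geq\mu(\Sigma)\geq\frac1k\int_H|\det(1+\Ad x)|\,d\mu(x).$$
\end{lemma}
\begin{proof}
The set $\Sigma$ is closed and lies in $\Phi(H)$. Since $(ux)^2=u(xux^{-1})x^2$, the differential of squaring at $x$ is $1+\Ad x$ when tangent spaces are identified by right translation. On the open set where this is invertible, squaring is a local analytic isomorphism, and all its fibres except possibly that of $1$ have at most $k$ points. The last inequality now follows from the $p$-adic change of variables formula.
\end{proof}

In the next three lemmas $r\geq4$, the prime $\ell$ is as in Theorem \ref{bound}, and $f=\ell^2-1$.

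\begin{lemma}\label{arith}
\begin{enumerate}
\item[(i)] We have $f\geq4r$, and $f\geq6r$ unless $r\in\{5,9\}$.
\item[(ii)] Let $e\geq1$, let $n\geq3$ be odd, and suppose that $e(n^2/s-1)\leq r$ for all primes $s\mid n$. Put $\delta=e(n^2-1)$. Then either $\delta<f$ and $\delta+e-1\leq f$, or else $\delta=f$, $n$ is prime and $e\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell'$ be the prime following $\ell$, so that $r+2\leq\ell'$. If $\ell\neq7$, then $\ell'\leq\sqrt2\,\ell$. This is seen by inspection for $5\leq\ell\leq23$, while $\ell'<6\ell/5$ for $\ell>25$ by Nagura's theorem \cite{na}. Checking $r=6,7$ directly, we get $(r+2)^2\leq2\ell^2$, that is,
\begin{equation}\label{gap}
f\geq r^2/2+2r+1,\qquad\text{whenever }r\notin\{8,9\}.
\end{equation}
This gives (i) for $r\geq10$. For the remaining values, note that $f=24$ if $r\in\{4,5\}$ and $f=48$ if $6\leq r\leq9$.

In (ii) we have $e(n-1)\leq r$. If $e=1$ and $n$ is prime, then $n\leq\ell$ and the claim is clear. If $e=1$ and $n$ is composite, then $r\geq3n-1\geq26$, and $\delta<(r+1)^2/9<f$ by \eqref{gap}. Now let $e\geq2$. As $e\leq r/2$, we have
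$$\delta+e-1\leq r(r/e+2)+e-1\leq r^2/2+2r+1,$$
and \eqref{gap} applies unless $r\in\{8,9\}$. In that case either $n=3$, $e\leq4$ and $\delta+e-1\leq35$, or $n=5$, $e=2$ and $\delta=48=f$.
\end{proof}

In the next two lemmas $G$ is a profinite group of finite rank satisfying $(C_r)$, and $P$ is a Sylow $p$-subgroup of $G$ with Lie algebra $L$ of dimension $\delta$. By \eqref{cent}, Lemma \ref{lie} applies to $L$ if $\delta>2r$. In that case we use its notation and regard $G$ as a subgroup of $\Aut(L)$, as Lemma \ref{embed} permits. Automorphisms of $L$ are semilinear over the centroid $K$, so $|\Aut(L):\Aut_K(L)|$ divides $e$.

\begin{lemma}\label{small}
If $\delta\leq3r$, then $\rk P\leq f$, and the inequality is strict for odd $p$.
\end{lemma}
\begin{proof}
By Lemmas \ref{rankdim} and \ref{arith}(i), we need only consider $p=2$ with either $r=5$ and $13\leq\delta\leq15$, or $r=9$ and $25\leq\delta\leq27$. Here $\delta>2r$, so $L$ is simple. The dimensions at most $27$ of absolutely simple Lie algebras are $3,8,10,14,15,21,24$. Thus either $r=5$, $e=1$ and $L$ has type $G_2$ or $A_3$, or $L$ has type $A_1$ and $e=r$.

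In type $G_2$, take $x$ as in Lemma \ref{lie}(i). Then $\dim C_L(x)\geq14/3$. This dimension is even, because $\ad x$ is skew with respect to the Killing form, and so it exceeds $5$. In type $A_3$, case (ii) of Lemma \ref{lie} would give $r\geq7$. In case (i), the element $x$ becomes over $\overline{\Q}_2$ a nilpotent $4\times4$ matrix with $(\ad x)^3=0$. Hence $x^2=0$, and its centralizer in $\mathfrak{sl}_4$ has dimension $7$ or $9$. So neither type occurs.

Thus $L$ has type $A_1$ and $e=r\in\{5,9\}$. As $e$ is odd, we have $P\leq\Aut_K(L)\leq PGL_2(\overline K)$. In the latter group every nontrivial element has at most two square roots. Let $H$ be an open subgroup of $P$. The eigenvalues of $x\in H$ on the $K$-space $L$ have the form $1,\lambda,\lambda^{-1}$, so
$$\phi(x):={\det}_K(1+\Ad x)=2(1+\operatorname{tr}_K\Ad x).$$

We now use the argument behind the uncertainty principle for finite groups (cf.\ \cite{me}). Choose $x_0\in H$ with $|\phi(x_0)|$ maximal, and let $\psi$ be the reduction of $\phi/\phi(x_0)$ to the residue field of $K$. The left translates of $\phi$ lie in the $K$-span of the constant function and the nine matrix entries of $\Ad$. A nontrivial linear relation can be scaled so that it remains nontrivial after reduction. Hence the span of the translates of $\psi$ is spanned by at most ten of them. Each point of $H$ is in the support of some translate, and therefore in the support of one of these ten. So the support of $\psi$ has measure at least $1/10$.

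On this support $|\phi(x)|\geq|\phi(1)|=2^{-3}$, and so $|\det_{\Q_2}(1+\Ad x)|=|\phi(x)|^e\geq2^{-3e}$. Lemma \ref{squares} gives $2^{d(H)}\leq20\cdot2^{3e}$. Thus $d(H)\leq3r+4\leq f$.
\end{proof}

\begin{lemma}\label{large}
If $\delta>3r$, then $\rk P\leq f$. If moreover $p$ is odd, then $G$ has no scalar pair $(N,a)$ at $p$ with $d(N)=f$.
\end{lemma}
\begin{proof}
By Lemma \ref{lie}, $L=\mathfrak{sl}_1(D)$ with $n\geq3$ odd, and Lemma \ref{arith}(ii) applies. A $K$-automorphism of $L$ is induced by an automorphism of $D$ or by the negative of an anti-automorphism \cite[Chapter X]{ja}. The second possibility does not arise, since $D$ has order $n>2$ in the Brauer group. So $\Aut_K(L)=D^*/K^*$. Put $G_0=G\cap(D^*/K^*)$. If $e=2$, an involution in $G\setminus G_0$ would be semilinear and would have a fixed space of dimension $\delta/2>r$. Hence
\begin{equation}\label{noinv}
\text{if $e=2$, then $G\setminus G_0$ contains no involutions.}
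\end{equation}

\emph{Suppose that $p=2$.} All subfields of $D$ containing $K$ have odd degree over $K$. So if $x,y\in D^*$ and $x^2\in K^*y^2$, then $K(x)=K(x^2)=K(y^2)=K(y)$ and $(xy^{-1})^2\in K$, whence $xy^{-1}\in K$. Thus squaring is injective on $D^*/K^*$.

The eigenvalues of conjugation by $x\in D^*$ on the $K$-space $L$ are quotients $\xi'/\xi$ of roots of the minimal polynomial of $x$ over $K$. These roots are odd in number and have a common absolute value. Put $\rho=|2\xi|$. We claim that $|\xi+\xi'|\geq\rho$. Consider the discs $\{z\in\overline K:|z-\eta|<\rho\}$, where $\eta$ is a root. Any two are equal or disjoint, and the Galois group permutes them transitively, so their number is odd. If $|\xi+\xi'|<\rho$, then $z\mapsto-z$ takes one of these discs to another. Since it commutes with the Galois action, it permutes all of them. It fixes none, because $|\eta-(-\eta)|=\rho$. This is impossible for an odd number of discs, and the claim follows.

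Consequently $|\det_{\Q_2}(1+\Ad x)|\geq2^{-\delta}$ for all $x\in G_0$. Let $H$ be open in $P$, and put $H_0=H\cap G_0$. Lemma \ref{squares} with $k=1$ gives $d(H_0)\leq\delta$, so $d(H)\leq\delta+e-1$.

Suppose that $d(H)>f$. By Lemma \ref{arith}(ii), we must have $\delta=f$, $e=|H:H_0|=2$, $d(H_0)=\delta$ and $d(H)=\delta+1$. Comparing indices, we find that $\Phi(H)=\Phi(H_0)$. By Lemma \ref{squares}, the squares of elements of $H_0$ form a closed subset of full measure in $\Phi(H_0)$, so they exhaust it. For $x\in H\setminus H_0$ there is thus $y\in H_0$ with $x^2=y^2$. Then $(y^x)^2=y^2$, and so $y^x=y$. Hence $xy^{-1}$ is an involution outside $G_0$, contrary to \eqref{noinv}. Therefore $\rk P\leq f$.

\emph{Suppose that $p$ is odd.} By Lemmas \ref{rankdim} and \ref{arith}(ii), $\rk P\leq\delta\leq f$. Assume that $(N,a)$ is a scalar pair at $p$ with $d(N)=f$, where $a$ is a $q$-element acting as the scalar $\zeta$. Then $\delta=f$, so $n$ is prime and $e\leq2$. By \eqref{index} the order of $G_0$ is odd, and \eqref{noinv} gives $G=G_0$. Since $\kappa\equiv1\pmod q$, the index in \eqref{index} is congruent to $n^2$ modulo $q$. Hence $q=n$ and $2n\mid p-1$. It follows that $N\leq S$, and that $p\mathcal O=\PP^c$ with $c\leq en\leq p-1$.

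The element $a$ acts on $D$ by conjugation, with finite order prime to $p$. For a finite $p$-group $X$ on which $a$ acts, let $m(X)$ count the factors of order $p$, in an $\langle a\rangle$-composition series of $X$, on which $a$ acts as $\zeta$. Let $\hat\zeta\in\Z_p$ be the Teichm\"uller lift of $\zeta$, and put $D_\zeta=\{y\in D:y^a=\hat\zeta y\}$. If $0\neq y\in D_\zeta$, then $y^{-1}D_\zeta$ lies in $C_D(a)$, which is a field of degree $n$ over $K$. So every $a$-invariant lattice $\Lambda$ of full rank in $D$ satisfies
\begin{equation}\label{mult}
m(\Lambda/p\Lambda)=\dim_{\Q_p}D_\zeta\leq en.
\end{equation}

Let $M$ be the preimage of $N$ in $1+\PP$. Let $u_i$ and $v_i$ be the values of $m$ on the images of $M\cap(1+\PP^i)$ and $\Phi(M)\cap(1+\PP^i)$, respectively, in $(1+\PP^i)/(1+\PP^{i+1})\cong\PP^i/\PP^{i+1}$. For $i\geq2$ we have $(p-1)i>c$, and therefore
$$(1+y)^p\equiv1+py\pmod{\PP^{i+c+1}}\qquad(y\in\PP^i).$$
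Hence $v_{i+c}\geq u_i$ for $i\geq2$. As $\Phi(M)$ is open in $M$, for large $k$ we get
$$d(N)\leq m(M/\Phi(M))=\sum_{i=1}^{k+c}(u_i-v_i)\leq u_1+(u_{k+1}+\dots+u_{k+c})\leq2en.$$
The last step is \eqref{mult}, applied to $\PP$ and to $\PP^{k+1}$. But $d(N)=e(n^2-1)>2en$, a contradiction.
\end{proof}

The lower bound comes from the familiar groups attached to division algebras of prime degree. For more on analytic groups with abelian centralizers, see \cite{mwz}.

\begin{lemma}\label{examples}
Let $n$ be a prime and $e\geq1$. There is a profinite group $G$ of finite rank with $|\pi(G)|=2$ that satisfies $(C_{e(n-1)})$ and has $\rk G\geq e(n^2-1)$.
\end{lemma}
\begin{proof}
Choose a prime $p>n+1$, taking $p=5$ if $n=2$. Let $K/\Q_p$ be unramified of degree $e$, and let $D$ have degree $n$ over $K$. The integer $1+\kappa+\dots+\kappa^{n-1}$ exceeds $n$ and is not divisible by $n^2$, so it has a prime divisor $q\neq n$. By \eqref{index} we can take $a\in D^*/K^*$ of order $q$. The group $G=S\langle a\rangle$ has $\pi(G)=\{p,q\}$ and $\rk G\geq\dim G=e(n^2-1)$.

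Let $x\in D^*$ represent a nontrivial element $\bar x\in G$, and put $E=K(x)=C_D(x)$. If $g\in D^*$ represents an element of $C_G(\bar x)$, then $[x,g]\in K^*$, and taking reduced norms gives $[x,g]^n=1$. The resulting homomorphism from $C_G(\bar x)$ to the $n$th roots of unity is trivial, as $n\notin\pi(G)$. Thus $C_G(\bar x)\leq E^*/K^*$.

Since $p\neq n$, the Sylow $p$-subgroup of $E^*/K^*$ is isomorphic to the group of principal units of $E$ that have norm $1$ over $K$. This group is torsion-free, because the ramification index of $E/\Q_p$ is less than $p-1$. It is therefore isomorphic to $\Z_p^{e(n-1)}$. So $C_G(\bar x)$ is abelian of rank at most $e(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $G$ satisfy $(C_r)$, and suppose that it is not a pro-$p$ group of infinite rank. By \cite[Theorem 1.2]{shu}, $G$ has finite rank. Lemmas \ref{small} and \ref{large} show that all its Sylow subgroups have rank at most $f$, and that it contains no scalar pair $(N,a)$ with $d(N)=f$. By Theorem \ref{lucchini}, $\rk G\leq f$. Lemma \ref{examples} with $n=\ell$ and $e=1$ shows that the bound is attained.
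\end{proof}

The example for $r=3$ mentioned in the introduction is the case $n=2$, $e=3$ of Lemma \ref{examples}.

\section{Proofs of Theorems \ref{oneprime} and \ref{virtual}}

\begin{proof}[Proof of Theorem \ref{oneprime}]
Suppose that $G$ is not pro-$q$, and let $r\geq4$ bound the ranks of the centralizers of nontrivial $q$-elements. We first show that the Sylow subgroups of $G$ have finite rank, using the Frattini argument as in \cite{shu}.

Choose an open normal subgroup $N$ whose index is divisible by $q$ and by another prime $s$. Let $P$ be a Sylow $p$-subgroup of $N$. Since $G=N_G(P)N$, we can choose a nontrivial $a\in N_G(P)$ which is a $q$-element if $p\neq q$ and an $s$-element if $p=q$.

If $a$ has finite order, we may take that order to be prime. Then either $a$ centralizes $P$ or Theorem \ref{khukhro} applies. A nontrivial nilpotent subgroup of $G$ has nontrivial centre and hence finite rank. So $P$ has finite rank in both cases.

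Suppose that $a$ has infinite order, and let $B$ be open in $\langle a\rangle$. If $p\neq q$, then $\rk C_P(B)\leq r$. If $p=q$, then $C_P(B)$ is a pro-$q$ group of finite rank satisfying $(C_r)$, so $\rk C_P(B)\leq r^2+2r$ by Theorem \ref{bound}. By Lemma \ref{coprime}, $P$ again has finite rank.

Lemma \ref{tate} now shows that $G/O_{p'}(G)$ has finite rank for every prime $p$. It is therefore enough to find one $p$ for which $O_{p'}(G)$ has finite rank. If $G$ has a $q$-element of infinite order, then $\rk O_{q'}(G)\leq r$ by Lemma \ref{coprime}. Otherwise $G$ has an element of order $q$. Take an open normal prosoluble subgroup $H$ of $G$, as provided by Lemma \ref{tate}, and put $M=H\cap O_{q'}(G)$. If $M=1$, then $O_{q'}(G)$ is finite. If $M\neq1$, then Lemma \ref{fitting} gives a prime $p$ with $O_p(M)\neq1$. The group $O_{p'}(G)$ centralizes $O_p(M)$ and so has finite rank.
\end{proof}

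\begin{proof}[Proof of Theorem \ref{virtual}]
Let $G$ be as in the statement. It has finite rank by Theorem \ref{oneprime}, and by Lemma \ref{tate} we may assume that it is prosoluble. Lemma \ref{fitting} gives a prime $p_1$ with $O_{p_1}(G)\neq1$. As $G$ is not virtually pro-$p_1$, Lemma \ref{tate} shows that $O_{p_1'}(G)\neq1$. Applying Lemma \ref{fitting} to this subgroup, we find a prime $p_2\neq p_1$ with $O_{p_2}(G)\neq1$.

By Lemma \ref{tate}, there is an open normal subgroup $H$ of $G$ such that $H/O_{p_i'}(H)$ is pro-$p_i$ for $i=1,2$. Every pro-$p_i'$ subgroup of $H$ lies in $O_{p_i'}(G)$, so it centralizes $O_{p_i}(G)$ and has rank at most $r$. In particular, all Sylow subgroups of $H$ have rank at most $r$.

Suppose that $\rk H>r$. Theorem \ref{lucchini} gives a scalar pair $(N,a)$ in $H$, at some prime $p$, with $d(N\langle a\rangle)=r+1$. Both $p_1$ and $p_2$ must divide the order of $N\langle a\rangle$, so $p\in\{p_1,p_2\}$. But then $a\in O_{p'}(H)$ and $[N,a]\leq N\cap O_{p'}(H)=1$, a contradiction. Hence $\rk H\leq r$.
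\end{proof}

\end{document}
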